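\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newcommand{\mypara}[1]{\smallskip\noindent{\bf #1. }}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\lolli}{\multimap}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bang}{{!}}
\newcommand{\why}{{?}}
\newcommand{\Ga}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\fw}[2]{[#1\leftrightarrow #2]}
\newcommand{\snd}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\inj}{\m{in}}
\newcommand{\cs}{\m{case}}
\newcommand{\llet}[2]{\m{let}\,#1\,\m{in}\,#2}
\newcommand{\pack}[2]{\m{pack}\,#1\,\m{with}\,#2}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\dec}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\pl}[1]{\lfloor #1\rfloor}
\newcommand{\wt}[1]{\lceil #1\rceil}
\newcommand{\all}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dc}{^{\perp\circ}}

\begin{document}

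\title{On Classical Polymorphic Sessions and Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Full Abstraction, Inversion, and Where Inversion Stops}
\institute{}
\maketitle

\begin{abstract}
Toninho and Yoshida gave mutually inverse and fully abstract encodings between a linear System~F (Linear-F) and a session calculus based on intuitionistic linear logic. They left the classical case as future work. We treat it for Wadler's CP, with polymorphism, choice and servers, and with or without Mix. Their encoding of terms is neither full nor fully abstract in CP. We repair it by sending with each type a certificate that is never used. This gives \emph{mutually inverse} and \emph{fully abstract} encodings between Linear-F terms and \emph{all} classical processes of the translated types, tested by \emph{all} classical contexts. At arbitrary session types we give a fully abstract encoding of CP into Linear-F, and we show that no fully abstract encoding in the original format is invertible at every type.
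\end{abstract}

\section{Introduction}

Since Milner represented functions as processes \cite{milner92}, a recurring question has been whether a process can learn more about a function than another function can. Session types based on linear logic make the question precise. They come in an intuitionistic form \cite{cpt16}, where a process offers one session and uses the others, and in a classical form, Wadler's CP \cite{wadler14}, where no channel is distinguished.

Toninho and Yoshida \cite{ty} answered the question for the intuitionistic calculus Poly$\pi$. Their main theorem gives encodings to and from Linear-F that are mutually inverse and fully abstract. It rests on the fact that Poly$\pi$ and Linear-F present the same logic. For CP this fails: classical linear logic is not conservative over intuitionistic linear logic \cite{schellinx91}, and a classical client may instantiate a polymorphic session at a type, such as $\bot$, that Linear-F lacks. Later work compares the two disciplines without quantifiers \cite{jfp24,hp24,shulman}. To our knowledge, no fully abstract encoding between polymorphic CP and a pure $\lambda$-calculus was known in either direction.

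We extend the theorem of \cite{ty} to CP, adding no control operator or concurrency primitive to Linear-F. The proof has two ingredients. First, although a classical process has no distinguished channel, the \emph{Boolean truth values} of its types select one: a process with exactly one true channel can be read as a function whose result is that channel. Second, every Linear-F type can be \emph{made} true. We take a closed type $E$ that is true but whose functional reading is empty, and let quantifiers range only over types $X$ that come with a certificate $E\lolli X$.

Our contributions are organised as follows.
\begin{description}
\item[\S~\ref{sec:ftop}] encodes Linear-F in CP by relativising quantifiers.
\item[\S~\ref{sec:ptof}] reads each CP process as a family of Linear-F terms, and proves an operational correspondence.
\item[\S~\ref{sec:fa}] proves the main result: at relativised types, the two encodings are mutually inverse and fully abstract (Theorems~\ref{thm:inv} and~\ref{thm:fa}). The types used inside processes and contexts are unrestricted.
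\item[\S~\ref{sec:limits}] shows that the encoding of \cite{ty} fails in CP, and that inversion cannot hold at all classical types (Theorem~\ref{thm:nogo}).
\item[\S~\ref{sec:all}] shows that full abstraction alone does hold at all classical types (Theorem~\ref{thm:all}).
\item[\S~\ref{sec:mix}] extends these four theorems to CP with the Mix rules.
\end{description}
We recall CP in \S~\ref{sec:cp} and discuss earlier work in \S~\ref{sec:related}. Proofs not given in the text are in the appendix. The only substantial results we import are strong normalisation of System~F and the existence of a parametric model (Theorem~\ref{thm:model}).

\section{Classical Polymorphic Session Calculus}\label{sec:cp}

\mypara{Syntax and Typing}
Session types are the formulas of second-order classical linear logic:
\[
\begin{array}{rcll}
A,B&::=&X\mid\one\mid\zero\mid A\otimes B\mid A\oplus B\mid\bang A\mid\exists X.A&\quad\text{(positive)}\\
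&\mid&X^\perp\mid\bot\mid\top\mid A\parr B\mid A\with B\mid\why A\mid\forall X.A&\quad\text{(negative)}
\end{array}
\]
Duality $A^\perp$ exchanges the two rows, and $A\lolli B$ abbreviates $A^\perp\parr B$. We present CP with a separate context for shared names, as in \cite{cpt16}. In the judgment $\Omega;\Ga\vdash P::\D$ of Fig.~\ref{fig:cp}, $\Omega$ lists type variables, $\Ga$ lists the available servers, and $\D$ lists the linear channels. We identify processes with their derivations, and say that $z$ is \emph{in} $P$ if it is in the linear context of $P$. A \emph{prefix} is a process that is neither a forwarder nor a cut. Its \emph{subject} is the name on which it acts first.

\begin{figure}[t]
\small
\[
\begin{array}{c}
\dfrac{}{\fw xy::x{:}A^\perp,y{:}A}\qquad
\dfrac{P::\D,x{:}A\quad Q::\D',x{:}A^\perp}{(\nu x)(P\mid Q)::\D,\D'}\qquad
\dfrac{}{x\an{}::x{:}\one}\\[1.3em]
\dfrac{P::\D}{x().P::\D,x{:}\bot}\quad
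\dfrac{P::\D,y{:}A\quad Q::\D',x{:}B}{\snd xy.(P\mid Q)::\D,\D',x{:}A\otimes B}\quad
\dfrac{P::\D,y{:}A,x{:}B}{x(y).P::\D,x{:}A\parr B}\\[1.3em]
\dfrac{P::\D,x{:}A_i}{x.\inj_i;P::\D,x{:}A_1\oplus A_2}\qquad
\dfrac{P_1::\D,x{:}A_1\quad P_2::\D,x{:}A_2}{x.\cs(P_1,P_2)::\D,x{:}A_1\with A_2}\\[1.3em]
\dfrac{}{x.\cs()::\D,x{:}\top}\qquad
\dfrac{P::\D,x{:}A\{B/X\}}{x\an B.P::\D,x{:}\exists X.A}\qquad
\dfrac{\Omega,X\vdash P::\D,x{:}A}{\Omega\vdash x(X).P::\D,x{:}\forall X.A}\\[1.3em]
\dfrac{P::y{:}A}{\bang x(y).P::x{:}\bang A}\qquad
\dfrac{\Ga,u{:}A\vdash P::\D}{\Ga\vdash\why x(u).P::\D,x{:}\why A^\perp}\qquad
\dfrac{\Ga,u{:}A\vdash P::\D,y{:}A^\perp}{\Ga,u{:}A\vdash\snd uy.P::\D}\\[1.3em]
\dfrac{\Ga\vdash P::y{:}A\quad\Ga,u{:}A\vdash Q::\D}{\Ga\vdash(\nu u)(\bang u(y).P\mid Q)::\D}
\end{array}
\]
\caption{Typing Rules ($\Omega$ and $\Ga$ are omitted when unchanged).}\label{fig:cp}
\end{figure}

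\mypara{Operational Semantics}
Static contexts are given by
\[
\mathcal S::=[\,]\ \big|\ (\nu x)(\mathcal S\mid Q)\ \big|\ (\nu x)(Q\mid\mathcal S)\ \big|\ (\nu u)(\bang u(y).Q\mid\mathcal S).
\]
Structural congruence $\equiv$ is generated by the symmetry of forwarders and of linear cuts, and by $(\nu x)(P\mid\mathcal S[Q])\equiv\mathcal S[(\nu x)(P\mid Q)]$ when $x$ is in $Q$ and no name is captured. Reduction is the closure of the following rules under $\equiv$ and static contexts:
\[
\small
\begin{array}{rcl}
(\nu x)(\fw xy\mid P)&\to&P\{y/x\}\\
(\nu x)(x\an{}\mid x().P)&\to&P\\
(\nu x)(\snd xy.(P_1\mid P_2)\mid x(y).Q)&\to&(\nu x)(P_2\mid(\nu y)(P_1\mid Q))\\
(\nu x)(x.\inj_i;P\mid x.\cs(Q_1,Q_2))&\to&(\nu x)(P\mid Q_i)\\
(\nu x)(x\an B.P\mid x(X).Q)&\to&(\nu x)(P\mid Q\{B/X\})\\
(\nu x)(\bang x(y).P\mid\why x(u).Q)&\to&(\nu u)(\bang u(y).P\mid Q)\\
(\nu u)(\bang u(y).P\mid\mathcal S[\snd uy.Q])&\to&(\nu u)(\bang u(y).P\mid\mathcal S[(\nu y)(P\mid Q)])
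\end{array}
\]

\mypara{Observational Equivalence}
Fix an observation type $O$, either $\one\oplus\one$ or $\top\oplus\top$. The first is the type of booleans. With the second, an observer may abandon its sessions once it has made a selection. Until \S~\ref{sec:mix}, all results hold for either choice.

\begin{definition}[Observational Equivalence]\rm
A process $\cdot;\cdot\vdash P::r{:}O$ has \emph{outcome} $i$ if $P\to^*\mathcal S[r.\inj_i;P']$. For $P$ and $Q$ with the same judgment, $P\approx Q$ means that $\mathcal C[P]$ and $\mathcal C[Q]$ have the same outcomes, for every typed context $\mathcal C$ that gives them the judgment $\cdot;\cdot\vdash-::r{:}O$.
\end{definition}

\section{From Linear-F to CP and Back}\label{sec:f}

Since CP has choice, we include the additive connectives in Linear-F.

\begin{definition}[Linear-F]\rm
Types and terms are given by:
\[
\small
\begin{array}{rcl}
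A,B&::=&X\mid\one\mid\zero\mid\top\mid A\otimes B\mid A\lolli B\mid A\oplus B\mid A\with B\mid\bang A\mid\forall X.A\mid\exists X.A\\
M,N&::=&x\mid u\mid\an{}\mid\star\mid M\otimes N\mid\lambda x.M\mid\inj_iM\mid\an{M,N}\mid\bang M\mid\Lambda X.M\\
&\mid&\pack AM\mid M\,N\mid\pi_iM\mid M[A]\mid\m{abort}\,M\mid\cs\,M\,(x.N_1,x.N_2)\\
&\mid&\llet{\one=M}N\mid\llet{y\otimes x=M}N\mid\llet{\bang u=M}N\mid\llet{(X,x)=M}N
\end{array}
\]
\end{definition}
The judgment $\Omega;\Ga;\D\vdash M:A$ is the usual one, with $\Ga$ shared and $\D$ linear. The term $\star:\top$ is typable in every linear context, and $\m{abort}\,M$, for $M:\zero$, may consume extra linear variables. We use nested patterns, such as $\lambda\bang u.M$, as abbreviations.

We allow $\beta$-reduction anywhere in a term. It is strongly normalising even if linearity is ignored, by the standard encodings into System~F \cite{glt}. A closed term of type $O$ has \emph{outcome} $i$ if its normal form is $\inj_iM'$. We write $M\cong N$ if $M$ and $N$ have the same outcome in every closing context of type $O$.

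To calculate with terms we use the parametric PER model of \cite{bfss}. It validates the logic of Plotkin and Abadi \cite{pa}, from which the following properties come. The second consists of instances of dinaturality.

\begin{theorem}[Parametric Model \cite{bfss,pa}]\label{thm:model}
System~F has a model whose types are sets with a realisability structure, such that:
\begin{enumerate}
\item Finite products and sums are cartesian products and disjoint unions. An element of $A\to B$ is determined by its values, and an element $f$ of $\forall X.A$ by its instances $f_S$. Every element of $\exists X.A$ is a package $(S,a)$.
\item An isomorphism $i:S\to S'$ induces an isomorphism $A(i):A(S)\to A(S')$, defined by conjugation at arrows and componentwise elsewhere. It satisfies $f_{S'}=A(i)(f_S)$ and $(S,a)=(S',A(i)(a))$. If $X$ is not free in $A$, then $f_S$ and $(S,a)$ do not depend on $S$.
\end{enumerate}
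\end{theorem}
We interpret Linear-F in this model by forgetting linearity: $\otimes$ and $\with$ are products, $\one$ and $\top$ are singletons, $\zero$ is empty and $\bang A$ is $A$. We write $M\doteq N$ for equality of denotations. The denotation of a closed term of type $O$ determines its outcome, so $M\doteq N$ implies $M\cong N$. In particular $\cong$ contains $\beta$-equality and is closed under substitution.

\subsection{Encoding Linear-F into CP}\label{sec:ftop}

Every Linear-F type is a CP type. The encoding of \cite{ty}, which we call \emph{plain}, sends $\Omega;\Ga;\D\vdash M:A$ to $\Omega;\Ga\vdash\pl M_z::\D^\perp,z{:}A$. On variables and introductions it is:
\[
\small
\begin{array}{lll}
\pl x_z=\fw xz&\quad\pl u_z=\snd uy.\fw yz\\
\pl{\an{}}_z=z\an{}&\quad\pl{M\otimes N}_z=\snd zy.(\pl M_y\mid\pl N_z)\\
\pl\star_z=z.\cs()&\quad\pl{\an{M,N}}_z=z.\cs(\pl M_z,\pl N_z)\\
\pl{\lambda x.M}_z=z(x).\pl M_z&\quad\pl{\inj_iM}_z=z.\inj_i;\pl M_z\\
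\pl{\Lambda X.M}_z=z(X).\pl M_z&\quad\pl{\pack BM}_z=z\an B.\pl M_z\\
\pl{\bang M}_z=\bang z(y).\pl M_y
\end{array}
\]
An elimination of $M$ is sent to $(\nu x)(\pl M_x\mid K)$, where $K$ is as follows:
\[
\small
\begin{array}{ll@{\qquad}ll}
M\,N:&\snd xy.(\pl N_y\mid\fw xz)&\llet{\one=M}N:&x().\pl N_z\\
\pi_iM:&x.\inj_i;\fw xz&\llet{y\otimes x=M}N:&x(y).\pl N_z\\
M[B]:&x\an B.\fw xz&\llet{\bang u=M}N:&\why x(u).\pl N_z\\
\m{abort}\,M:&x.\cs()&\llet{(X,x)=M}N:&x(X).\pl N_z\\
\multicolumn{4}{l}{\cs\,M\,(x.N_1,x.N_2):\ \ x.\cs(\pl{N_1}_z,\pl{N_2}_z)}
\end{array}
\]

\begin{example}[A Process with No Term]\label{ex:sch}
Following the counterexamples to conservativity of \cite{schellinx91,laurent18}, let
$G=\forall X.\forall Y.((X\lolli Y)\lolli\zero)\lolli X\otimes\top$. Then
\[
z(X).z(Y).z(f).\snd fg.\big(g(a).\snd zb.(\fw ab\mid z.\cs())\mid f.\cs()\big)::z{:}G.
\]
This process hides its result channel in the argument that it passes to $f$. No closed term has type $G$. Indeed, interpret $X$ by a two-element set and $Y$ by the empty set. Then $(X\lolli Y)\lolli\zero$ is a singleton, so by Theorem~\ref{thm:model}(2) a term of type $G$ would give an element of $X$ fixed by the swap.
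\end{example}

To exclude such processes we translate types, in the manner of Friedman's $A$-translation \cite{friedman78}.

\begin{definition}[Relativisation]\rm\label{def:rel}
Let $H=\forall X.X\lolli\bang X$ and $E=\bang H$. Put
\[
\zero^*=E,\qquad(\forall X.A)^*=\forall X.\bang(E\lolli X)\lolli A^*,\qquad(\exists X.A)^*=\exists X.\bang(E\lolli X)\otimes A^*,
\]
and let $(-)^*$ commute with all other type formers.
\end{definition}
Note that $(A\{B/X\})^*=A^*\{B^*/X\}$. Let $K_\Omega$ be the shared context with a \emph{certificate} $k_X:E\lolli X$ for each $X\in\Omega$. Under $K_\Omega$, every $A^*$ has a certificate $c_A=\lambda\bang h.t_A:E\lolli A^*$, where $h:H$ and
\[
\small
\begin{array}{c}
t_X=k_X\,\bang h\qquad t_\one=\an{}\qquad t_\zero=\bang h\qquad t_\top=\star\qquad t_{\bang A}=\bang t_A\qquad t_{A\oplus B}=\inj_1t_A\\[2pt]
t_{A\otimes B}=t_A\otimes t_B\qquad t_{A\with B}=\an{t_A,t_B}\qquad t_{A\lolli B}=\lambda x.\llet{\bang v=h[A^*]\,x}{t_B}\\[2pt]
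t_{\forall X.A}=\Lambda X.\lambda\bang k_X.t_A\qquad
t_{\exists X.A}=\pack E{(\bang k_X\otimes t_A)\{E/X,\ \lambda x.x/k_X\}}
\end{array}
\]
The clause for $\lolli$ shows how $h$ discards a linear variable.

\begin{definition}[From Linear-F to CP]\rm\label{def:enc}
For $\Omega;\Ga;\D\vdash M:A$, define $\Omega;K_\Omega,\Ga^*;\D^*\vdash M^*:A^*$ homomorphically, except for:
\[
\small
\begin{array}{rcl}
(\Lambda X.M)^*&=&\Lambda X.\lambda\bang k_X.M^*\\
(M[B])^*&=&M^*[B^*]\,\bang c_B\\
(\pack BM)^*&=&\pack{B^*}{\bang c_B\otimes M^*}\\
(\llet{(X,x)=M}N)^*&=&\llet{(X,\bang k_X\otimes x)=M^*}{N^*}
\end{array}
\]
and for $\m{abort}\,M$ of type $C$, which becomes $\llet{\bang h=M^*}{t_C}$ with the extra linear variables discarded by $h$. Put $\enc M_z=\pl{M^*}_z$.
\end{definition}
Thus, if $M$ has the judgment $J=(\Omega;\Ga;\D\vdash-:A)$, then $\enc M_z$ has the judgment
\[
J^*=(\Omega;K_\Omega,\Ga^*\vdash-::(\D^*)^\perp,z{:}A^*).
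\]
For instance, up to forwarders, $\Lambda X.\lambda x.x$ becomes $z(X).z(c).\why c(k).z(x).\fw xz$. If no variable, quantifier or $\zero$ occurs in $J$, then $J^*$ is the plain judgment.

\subsection{Encoding CP into Linear-F}\label{sec:ptof}

A \emph{valuation} $\rho$ gives each type variable a truth value. It extends to session types as in quantified Boolean logic: $\otimes$ and $\with$ are conjunction, $\parr$ and $\oplus$ are disjunction, $\one$ and $\top$ are true, $\bot$ and $\zero$ are false, and exponentials are ignored. By induction on Fig.~\ref{fig:cp}, every derivable judgment is \emph{valid}: if all of $\Ga$ is true, then some type in $\D$ is true. We identify \emph{true} and \emph{false} with the Linear-F types $\top$ and $\zero$.

Relative to $\rho$, we translate a session type $A$ to $A^\circ=A^\flat\with\rho(A)$. Each variable $X$ gives two variables $X^\pm=X^+,X^-$, and $v$ ranges over truth values:
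\[
\small
\begin{array}{c}
X^\flat=X^+\qquad(X^\perp)^\flat=X^-\qquad\one^\flat=\one\qquad\zero^\flat=\zero\qquad\bot^\flat=\top^\flat=(\why A)^\flat=\top\\[2pt]
(\bang A)^\flat=\bang A^\circ\qquad(A\bullet B)^\flat=A^\circ\bullet B^\circ\quad\text{for }\bullet\in\{\otimes,\oplus,\with\}\\[2pt]
(A\parr B)^\flat=(A\dc\lolli B^\circ)\with(B\dc\lolli A^\circ)\\[2pt]
(\forall X.A)^\flat=\bigwith_v\forall X^\pm.A^\circ_{\rho[X\mapsto v]}\qquad
(\exists X.A)^\flat=\bigoplus_v\exists X^\pm.A^\circ_{\rho[X\mapsto v]}
\end{array}
\]
Write $B^\pm$ for the pair $B^\flat,(B^\perp)^\flat$. By induction on $A$,
\begin{equation}\label{eq:sub}
(A\{B/X\})^\circ_\rho=A^\circ_{\rho[X\mapsto\rho(B)]}\{B^\pm/X^\pm\}.
\end{equation}

Given $\Omega;\Ga\vdash P::\D,z{:}C$, we choose $z$ as the \emph{root} and define a term
\[
\Omega^\pm;\Ga^\circ;\D\dc\vdash P^z_\rho:C^\circ .
\]
In this context there is always a \emph{witness} $w:\rho(C)$. If $C$ is true, take $\star$. Otherwise, by validity, some variable $a$ has a type $T\with\zero$, and we take $\m{abort}(\pi_2a)$. The choice does not matter up to $\doteq$, since $\rho(C)$ has at most one element. We write $\wt M$ for $\an{M,w}$ and $\hat x$ for $\pi_1x$.

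\begin{definition}[Processes as Terms]\rm\label{def:back}
Forwarders, cuts and requests are translated by:
\[
\small
\begin{array}{l@{\qquad}l}
\fw xz^z=(\lambda x.x)\,x&((\nu x)(P\mid Q))^z=Q^z\{P^x/x\}\ \text{ if $z$ is in $Q$}\\
(\snd uy.P)^z=(\lambda y.P^z)\,u&((\nu u)(\bang u(y).P\mid Q))^z=Q^z\{P^y/u\}
\end{array}
\]
and symmetrically. A prefix with linear subject $x$ becomes an introduction if $x$ is the root, and an elimination otherwise. Below, $P_v$ uses the valuation $\rho[X\mapsto v]$.
\[
\small
\begin{array}{l|l|l}
\text{prefix}&\ \text{root }x&\ \text{root }z\neq x\\\hline
x\an{}&\ \wt{\an{}}&\\
x().P&\ \wt\star&\ \llet{\one=\hat x}{P^z}\\
\snd xy.(P\mid Q)&\ \wt{P^y\otimes Q^x}&\ (\lambda x.Q^z)((\pi_1\hat x)\,P^y)\ \text{ if $z$ is in $Q$}\\
&&\ (\lambda y.P^z)((\pi_2\hat x)\,Q^x)\ \text{ if $z$ is in $P$}\\
x(y).P&\ \wt{\an{\lambda y.P^x,\lambda x.P^y}}&\ \llet{y\otimes x=\hat x}{P^z}\\
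x.\inj_i;P&\ \wt{\inj_iP^x}&\ (\lambda x.P^z)(\pi_i\hat x)\\
x.\cs(P_1,P_2)\ &\ \wt{\an{P_1^x,P_2^x}}&\ \cs\,\hat x\,(x.P_1^z,x.P_2^z)\\
x.\cs()&\ \wt\star&\ \m{abort}\,\hat x\\
x\an B.P&\ \wt{\inj_{\rho(B)}(\pack{B^\pm}{P^x})}\ &\ (\lambda x.P^z)((\pi_{\rho(B)}\hat x)[B^\pm])\\
x(X).P&\ \wt{\an{\Lambda X^\pm.P^x_v}_v}&\ \cs\,\hat x\,(x.\llet{(X^\pm,x)=x}{P^z_v})_v\\
\bang x(y).P&\ \wt{\bang P^y}&\\
\why x(u).P&\ \wt\star&\ \llet{\bang u=\hat x}{P^z}
\end{array}
\]
\end{definition}
Each clause is well typed by inspection, using (\ref{eq:sub}) for $x\an B.P$. The two empty entries belong to processes with a single channel.

We also use the \emph{bare} translation $|P|^z$, which forgets truth values. In it, $\wt M$ and $\hat x$ are read as $M$ and $x$, the factors $\rho(A)$ are dropped, and each quantifier has one component instead of one for each $v$. We write $P\doteq Q$ if $|P|^z\doteq|Q|^z$ for every root $z$.

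\begin{theorem}[Operational Correspondence]\label{thm:op}~
\begin{enumerate}
\item If $P\to Q$, then $|P|^z\to_\beta^*|Q|^z$ and $P^z_\rho\doteq Q^z_\rho$ for all $z$ and $\rho$.
\item Every $\cdot;\cdot\vdash P::r{:}O$ has exactly one outcome. It is the outcome of $|P|^r$, and it is the index of the summand containing the denotation of $\pi_1P^r$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Soundness]\label{cor:sound}
If $P^z_\rho\cong Q^z_\rho$ for all $z$ and $\rho$, then $P\approx Q$. If $P\doteq Q$, then $P\approx Q$.
\end{corollary}
\begin{proof}
Each clause of Definition~\ref{def:back} combines translations of subprocesses by term formers and substitution. Hence both hypotheses are preserved by contexts, and Theorem~\ref{thm:op}(2) applies.\qed
\end{proof}

\subsection{Inversion and Full Abstraction}\label{sec:fa}

Let $\rho_0$ make every variable true. For a Linear-F type $A$, write $A^\#=(A^*)^\circ_{\rho_0}$, and identify $X^+$ with $X$. Call a Linear-F type $T$ \emph{void} if there is a term of type $T\lolli\zero$. Call it \emph{null} if it denotes a singleton and there is a term of type $\top\lolli T$. If $B$ is false, then $B^\circ$ is void.

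\begin{lemma}[Isomorphism]\label{lem:iso}~
\begin{enumerate}
\item $E$ is true and $E^\circ$ is void. The type $(E\lolli X)^\circ$ is null if $X$ is true, and void otherwise.
\item For every $A$, the type $A^*$ is true under $\rho_0$, and there are terms $p_A:A^\#\lolli A$ and $e_A:A\lolli A^\#$ that are mutually inverse up to $\doteq$.
\end{enumerate}
\end{lemma}

\begin{definition}[From CP to Linear-F]\rm\label{def:dec}
Let $J=(\Omega;\Ga;\D\vdash-:A)$, and let $P$ be any CP process with judgment $J^*$. The term $\dec P$, with judgment $J$, is obtained from $p_A\,P^z_{\rho_0}$ as follows. Substitute $e_B\,a$ for each variable $a{:}B$ of $\Ga,\D$, substitute for each $k_X$ a term of its null type, and then substitute $\one$ for each $X^-$.
\end{definition}

\begin{lemma}[Reflection]\label{lem:refl}
If $P$ and $Q$ have judgment $J^*$ and $\dec P\cong\dec Q$, then $P\approx Q$.
\end{lemma}
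\begin{proof}
We apply Corollary~\ref{cor:sound}. If $\rho\neq\rho_0$, then some $k_X$ has a void type. If $\rho=\rho_0$ and the root is not $z$, then the variable $z$ has the void type $(A^*)\dc$. In both cases there are no environments, so the translations of $P$ and $Q$ have the same denotation.

It remains to treat $\rho_0$ and the root $z$. The variables $X^-$ do not occur in $J$, so by Theorem~\ref{thm:model}(2) the last substitution in Definition~\ref{def:dec} does not affect the denotation. Each $k_X$ ranges over a singleton. Hence
\[
P^z_{\rho_0}\doteq e_A\,(\dec P\{p_B\,a/a\}_{a:B\in\Ga,\D}).
\]
The same holds for $Q$, and so $P^z_{\rho_0}\cong Q^z_{\rho_0}$.\qed
\end{proof}

\begin{lemma}[Round Trip]\label{lem:round}
For every typed term $M$, $\dec{\enc M_z}\doteq M$.
\end{lemma}

\begin{theorem}[Inverse]\label{thm:inv}
If $M$ has judgment $J$, then $\dec{\enc M_z}\cong M$. If $P$ has judgment $J^*$, then $\enc{\dec P}_z\approx P$.
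\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:round}. For $M=\dec P$ it gives $\dec{\enc{\dec P}_z}\cong\dec P$, and Lemma~\ref{lem:refl} gives the second.\qed
\end{proof}

\begin{corollary}[Fullness]\label{cor:full}
Every CP process with judgment $J^*$ is equivalent to some $\enc M_z$, and every term is equivalent to some $\dec P$.
\end{corollary}

\begin{theorem}[Full Abstraction]\label{thm:fa}
Let $M,N$ have judgment $J$ and let $P,Q$ have judgment $J^*$. Then
\[
M\cong N\iff\enc M_z\approx\enc N_z\qquad\text{and}\qquad P\approx Q\iff\dec P\cong\dec Q.
\]
\end{theorem}
\begin{proof}
If $M\cong N$, then $\dec{\enc M_z}\cong\dec{\enc N_z}$, so $\enc M_z\approx\enc N_z$ by Lemma~\ref{lem:refl}.

For the converse, note that $O^*=O$ and that $p_O$ preserves summands. By Lemma~\ref{lem:round} and Theorem~\ref{thm:op}(2), a closed term $L:O$ has the same outcome as $\enc L_r$. The encoding is compositional, so for each closing term context $\mathcal C$ there is a process context $\mathcal C'$ with $\enc{\mathcal C[M]}_r=\mathcal C'[\enc M_z]$, and likewise for $N$. Thus $\enc M_z\approx\enc N_z$ implies $M\cong N$.

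Finally, by Theorem~\ref{thm:inv}, $P\approx Q$ iff $\enc{\dec P}_z\approx\enc{\dec Q}_z$. By the first equivalence, this holds iff $\dec P\cong\dec Q$.\qed
\end{proof}

\section{Applications and Extensions of the Encodings}

\subsection{Conservativity and the Limits of Inversion}\label{sec:limits}

Typing alone shows that relativisation is a faithful embedding of logics.

\begin{corollary}[Conservativity]
A closed formula $A$ is provable in second-order intuitionistic linear logic iff $A^*$ is provable in second-order classical linear logic.
\end{corollary}

Theorems~\ref{thm:inv} and~\ref{thm:fa} differ from their counterparts in \cite{ty} in two ways: types are translated, and not every session type is a translation. We now show that neither difference can be removed. We use a context lemma in the style of \cite{milner77}.

\begin{lemma}[Extensionality]\label{lem:ext}
Let $F,F':A\lolli B$ be closed. If $F\,M\cong F'M$ for every closed $M:A$, then $F\cong F'$.
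\end{lemma}
In particular, if $A$ and $B$ are closed and $A$ has no closed term, then all terms $x{:}A\vdash M:B$ are equivalent.

\begin{proposition}
The plain encoding into CP is neither full nor fully abstract.
\end{proposition}
\begin{proof}
Example~\ref{ex:sch} refutes fullness, for any encoding that leaves types unchanged. Let $o_1,o_2:O$ be closed terms with different outcomes. The terms $x{:}\bang G\vdash\llet{\bang u=x}{o_i}:O$ are equivalent by Lemma~\ref{lem:ext}. A server for the process of Example~\ref{ex:sch} separates their plain encodings.\qed
\end{proof}
The same argument works with $\forall Z.Z$ and $\exists Z.Z$ in place of $\zero$ and $\top$ in $G$, so the failure is not caused by the additive units.

\begin{theorem}[No Inversion at All Types]\label{thm:nogo}
Let $C=O^\perp$ and let $T$ be any closed Linear-F type. Suppose that an encoding sends processes $\cdot;\cdot\vdash P::z{:}C$ to closed terms of type $T$, and processes $\cdot;\cdot\vdash P::x{:}C^\perp,z{:}C$ to terms $x{:}T\vdash M:T$. Then it is not both full and fully abstract.
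\end{theorem}
\begin{proof}
The type $C$ is false, so there is no process of the first kind. By fullness, $T$ has no closed term, so all terms $x{:}T\vdash M:T$ are equivalent. But $\fw xz$ and $z.\cs(x.\inj_2;\fw xz,\ x.\inj_1;\fw xz)$ are processes of the second kind, and a selection on $z$ separates them.\qed
\end{proof}

\subsection{Full Abstraction at All Session Types}\label{sec:all}

If we give up inversion, every classical process can be encoded fully abstractly. We use a linear continuation-passing translation \cite{hasegawa02,laurent18}. Observers must treat its answer type polymorphically, an idea also used in \cite{ab11}.

Fix a fresh variable $R$, and write $\neg T=T\lolli R$ and $A^c=\neg(A^\perp)^\dagger$. The translation $(-)^\dagger$ fixes $X$, $\one$ and $\zero$ and commutes with $\otimes$, $\oplus$ and $\exists$. Further, $(\bang A)^\dagger=\bang A^c$, and $A^\dagger=A^c$ for negative $A$. It commutes with the substitution of positive types. Up to $\doteq$, we may assume that processes send only positive types (Appendix~\ref{app:all}).

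We translate $\Omega;\Ga\vdash P::\D$ to $\Omega,R;\Ga^c;(\D^\perp)^\dagger\vdash P^\dagger:R$. Suppose that $y{:}A$ is in $P$ and that $N:R$ has a variable $a{:}A^\dagger$. Write $a\leftarrow P_y;N$ for $P^\dagger\{\lambda a.N/y\}$ if $A$ is positive, and for $N\{\lambda y.P^\dagger/a\}$ otherwise. Then:
\[
\small
\begin{array}{rcl}
\fw xy^\dagger&=&x\,y\quad\text{where $x$ is the end of positive type}\\
((\nu x)(P\mid Q))^\dagger&=&x\leftarrow P_x;Q^\dagger\\
((\nu u)(\bang u(y).P\mid Q))^\dagger&=&Q^\dagger\{\lambda y.P^\dagger/u\}\\
(\snd uy.P)^\dagger&=&a\leftarrow P_y;u\,a\\
(x\an{})^\dagger&=&x\,\an{}\\
(\snd xy.(P\mid Q))^\dagger&=&a\leftarrow P_y;b\leftarrow Q_x;x\,(a\otimes b)\\
(x.\inj_i;P)^\dagger&=&a\leftarrow P_x;x\,(\inj_ia)\\
(x\an B.P)^\dagger&=&a\leftarrow P_x;x\,(\pack{B^\dagger}a)\\
(\bang x(y).P)^\dagger&=&x\,\bang(\lambda y.P^\dagger)
\end{array}
\]
A prefix whose subject $x$ has a negative type becomes the matching $\m{let}$, $\cs$ or $\m{abort}$ on $x$, with the translated continuations as bodies.

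\begin{definition}[Encoding at All Types]\rm
Let $\kappa:O^\dagger\{O/R\}\lolli O$ be the identity if $O=\one\oplus\one$, and send $\inj_iy$ to $\inj_i\star$ otherwise. For $\cdot;\cdot\vdash P::x{:}B$, put
\[
\all P=\lambda t{:}(\forall R.\bang B^c\lolli O^c).\ t[O]\ \bang(\lambda x.P^\dagger\{O/R\})\ \kappa .
\]
Any other process is first closed by prefixes that receive its type variables, servers and channels along a fresh name $x$, followed by $x()$.
\end{definition}

\begin{theorem}[Full Abstraction at All Types]\label{thm:all}
For all CP processes $P$ and $Q$ with the same judgment, $P\approx Q$ iff $\all P\cong\all Q$.
\end{theorem}

\subsection{Independent Parallel Composition -- CP with Mix}\label{sec:mix}

The Mix rules add a process $\m{nil}::\cdot$, and a process $P\mid Q::\D,\D'$ for $P::\D$ and $Q::\D'$. Static contexts now include $\mathcal S\mid Q$ and $Q\mid\mathcal S$. Boolean validity fails, because $\bot$ is inhabited, so we use three truth values instead. Relativisation must then guard two more connectives. We change Definition~\ref{def:rel} by putting
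\[
H=\forall X.X\oplus(X\lolli\zero),\qquad E=\bang H\otimes\top,\qquad\one^*=\one\oplus E,\qquad(\bang A)^*=\bang A^*\oplus E.
\]
Appendix~\ref{app:mix} gives the corresponding changes to the encodings.

\begin{theorem}[Mix]\label{thm:mix}
With these changes and $O=\top\oplus\top$, Theorems~\ref{thm:inv}, \ref{thm:fa}, \ref{thm:nogo} and~\ref{thm:all} hold for CP with Mix.
\end{theorem}

\section{Related Work and Concluding Remarks}\label{sec:related}

\mypara{Encodings Between Sessions and Functions}
The plain encoding, the reading of cut as substitution, and the form of Theorems~\ref{thm:inv} and~\ref{thm:fa} are due to Toninho and Yoshida \cite{ty}. Their processes and contexts are intuitionistic. Wadler \cite{wadler14} and Lindley and Morris \cite{lm16} relate CP to functional languages with session primitives, and the latter remove these primitives by a CPS translation. They do not prove full abstraction or inversion.

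\mypara{Classical and Intuitionistic Sessions}
Van den Heuvel and P\'erez \cite{hp24} compare the sets of typable processes. Jaramillo, Frumin and P\'erez \cite{jfp24} prove full abstraction for Laurent's negative translation \cite{laurent18}, which is the closest result to Theorem~\ref{thm:all}. Their calculus has no quantifiers, and both source and image are compared as classical processes, under Atkey's equivalence \cite{atkey17}.

\mypara{Conservativity and Chu Constructions}
Schellinx \cite{schellinx91} and Laurent \cite{laurent18} identify fragments on which classical linear logic is conservative. Kanovich, Okada and Terui \cite{kot06} embed propositional intuitionistic linear logic in the classical one at the level of provability. Shulman \cite{shulman} proves conservativity at the level of proofs, for multiplicative-additive fragments without $\zero$ and $\top$. Our bare translation is the Chu construction with a terminal dualising object \cite{barr91}, and changing its root resembles the contra-substitution of \cite{bbl26}. Input and output polarities on classical proofs appear in \cite{lamarche95}. What we add is to compute polarities from truth values, which works under impredicative instantiation, and to control them by certificates.

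\mypara{Conclusion and Future Work}
Up to observation, Linear-F is exactly the part of CP at relativised types, and all of CP embeds in Linear-F fully abstractly. Three questions remain open here. The encoding $\all-$ is a fixed context around a compositional translation, and we do not know whether that context can be avoided. Theorem~\ref{thm:nogo} uses a false result type, so it does not exclude inversion at a larger class of true types. Finally, our observers see one selection of a closed system, and we make no claim about equivalences that record internal communication, such as that of \cite{atkey17}.

\appendix
\section{Appendix}

\subsection{Proofs for \S~\ref{sec:ptof} -- Operational Correspondence}\label{app:op}

\mypara{Proof of Theorem~\ref{thm:op}(1)}
The laws of $\equiv$ only reorder substitutions, so they leave $|P|^z$ unchanged. A static context acts on translations by substitution. It therefore suffices to show that each reduction rule gives $\to_\beta^+$ at each root.

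For the forwarder rule, the left side is $(\lambda x.x)|P|^x$ at the root $y$. At a root $z$ in $P$ it is $|P|^z\{(\lambda y.y)\,y/x\}$. Both reduce as required, except that the second takes no step if $x$ does not occur, which is enough for the theorem.

For channel passing there are three positions of the root:
\[
\small
\begin{array}{ll}
z\text{ in }Q:&\llet{y\otimes x=|P_1|^y\otimes|P_2|^x}{|Q|^z}\ \to_\beta\ |Q|^z\{|P_1|^y/y,|P_2|^x/x\}\\
z\text{ in }P_2:&(\lambda x.|P_2|^z)((\pi_1\an{\lambda y.|Q|^x,\lambda x.|Q|^y})\,|P_1|^y)\ \to_\beta^+\ |P_2|^z\{|Q|^x\{|P_1|^y/y\}/x\}\\
z\text{ in }P_1:&(\lambda y.|P_1|^z)((\pi_2\an{\lambda y.|Q|^x,\lambda x.|Q|^y})\,|P_2|^x)\ \to_\beta^+\ |P_1|^z\{|Q|^y\{|P_2|^x/x\}/y\}
\end{array}
\]
Each result is the translation of the reduct. In the other four communication rules, the prefix not containing the root becomes an introduction. It is substituted into the matching elimination, and contracting the resulting redexes gives the translation of the reduct. In the last rule, the request becomes $(\lambda y.|Q|^{z'})|P|^y$, where $z'$ is the root at the hole, and this reduces to $|(\nu y)(P\mid Q)|^{z'}$.

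For $P^z_\rho$ the calculations are the same, with extra steps $\pi_1\wt M\to_\beta M$. Type passing selects the component $v=\rho(B)$. It uses
$(Q\{B/X\})^z_\rho\doteq Q^z_{\rho[X\mapsto\rho(B)]}\{B^\pm/X^\pm\}$, which follows from (\ref{eq:sub}) by induction on $Q$.\qed

\mypara{Proof of Theorem~\ref{thm:op}(2)}
We claim that, for every $P$ and root $z$, one of the following holds.
\begin{enumerate}
\item[(a)] $P\to Q$ for some $Q$ with $|P|^z\to_\beta^+|Q|^z$.
\item[(b)] $P=\mathcal S[T]$, where $T$ is a prefix with subject $z$.
\item[(c)] $P=\mathcal S[T]$ \emph{waits on} a free name $a\neq z$. This means that $T$ is a prefix with subject $a$ or a forwarder with an end $a$, that $T$ is translated at a root other than $a$, and that an instance of its translation occurs in $|P|^z$.
\end{enumerate}
In case (c), $a$ occurs in $|P|^z$, by Definition~\ref{def:back}.

We use induction on $P$. Prefixes and forwarders satisfy (b) or (c). Let $P=(\nu x)(P_1\mid P_2)$ with $z$ in $P_2$. Then $P$ inherits the case of $(P_2,z)$, unless $P_2=\mathcal S_2[T_2]$ waits on $x$. If so and $T_2$ is a forwarder, move the cut next to it by $\equiv$. The forwarder rule then contracts $(\lambda x.x)|P_1|^x$, giving (a). If $T_2$ is a prefix, consider $(P_1,x)$. Its cases (a) and (c) pass to $P$, because $x$ occurs in $|P_2|^z$. In its case (b), $P\equiv\mathcal S_2[\mathcal S_1[(\nu x)(T_1\mid T_2)]]$ for two prefixes on $x$ of dual types. They communicate, and their redex occurs in $|P|^z$, giving (a).

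Finally, $(\nu u)(\bang u(y).P_1\mid P_2)$ inherits the case of $P_2$ unless $P_2$ waits on $u$, and then the last reduction rule gives (a). This proves the claim.

For $\cdot;\cdot\vdash P::r{:}O$, case (c) is impossible. By strong normalisation, case (a) can recur only finitely often. So $P\to^*\mathcal S[r.\inj_i;P']$ for some $i$. The two translations of such a process have the forms $\inj_iM$ and $\wt{\inj_iM}$. By part (1), $i$ is determined by the denotation of either translation of $P$.\qed

\subsection{Proofs for \S~\ref{sec:fa} -- Inversion}

\mypara{Proof of Lemma~\ref{lem:iso}}
A type $T\lolli T'$ is null if $T$ is void or $T'$ is null. Null types are closed under $\with$ and $\forall$, and void types under $\exists$. If $N$ is null and $Z$ is void, the evident terms give isomorphisms, up to $\doteq$,
\[
T\with N\simeq T,\qquad T\oplus Z\simeq T,\qquad Z\simeq\zero,\qquad\bang N\simeq\one,\qquad\one\lolli T\simeq T\simeq\one\otimes T.
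\]
By Theorem~\ref{thm:model}, also $\forall Y.T\simeq T\simeq\exists Y.T$ if $Y$ is not free in $T$. All type formers preserve such isomorphisms. We use $T\with\top\simeq T$ silently.

(1) As a Boolean formula, $H$ is $\forall X.X\to X$, so $E$ is true. The component of $H^\flat$ for false $X$ provides, for all $X^\pm$, a function
\[
(\why X^\perp)^\circ\lolli(X^\perp)^\circ,\quad\text{that is,}\quad(\top\with\top)\lolli(X^-\with\top).
\]
Take $X^\pm=\zero,\zero$, apply this function to $\an{\star,\star}$, and project. This shows that $E^\circ$ is void. If $X$ is true, both functions in $(E\lolli X)^\flat$ have void domains, namely $E^\circ$ and $X\dc$. If $X$ is false, so is $E\lolli X$.

(2) Write $D=\bang(E\lolli X)$. If $X$ is true, then $D$ is true and $D^\circ\simeq\one$. If $X$ is false, then $D^\circ$ is void and $D\dc=\top\with\top$ is null, so $(D\lolli C)^\circ$ is null and $(D\otimes C)^\circ$ is void for every $C$.

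The truth of $A^*$ follows by induction on $A$: at a quantifier, $D$ selects the true instance of $X$. In particular $(A^*)\dc$ is void. We now construct $A^\#\simeq A$ by induction. The cases $X,\one,\top,\otimes,\oplus,\with,\bang$ are componentwise, and $\zero^\#=E^\circ$ is void. Next,
\[
(A\lolli B)^\#\simeq(A^\#\lolli B^\#)\with((B^*)\dc\lolli(A^*)\dc)\simeq A^\#\lolli B^\#,
\]
since the second factor has a void domain. At quantifiers the components for false $X$ disappear, which leaves
\[
\begin{array}{l}
(\forall X.A)^\#\simeq\forall X^\pm.D^\circ\lolli A^\#\simeq\forall X.\forall X^-.A\simeq\forall X.A,\\[2pt]
(\exists X.A)^\#\simeq\exists X^\pm.D^\circ\otimes A^\#\simeq\exists X.\exists X^-.A\simeq\exists X.A.
\end{array}
\]
This completes the induction.\qed

\mypara{Proof of Lemma~\ref{lem:round}}
We calculate in the model, and drop from the notation the singleton factors, empty summands and certificates found above. Then $(-)^\#$ commutes with each connective, except that it doubles quantified variables. The map $p$ is the identity at variables and is componentwise at $\otimes,\oplus,\with,\bang$. Moreover, for any $S'$,
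\[
p_{A\lolli B}(f)=p_B\circ f\circ p_A^{-1},\quad
p_{\forall X.A}(f)_S=p_A(f_{S,S'}),\quad
p_{\exists X.A}(S,S',a)=(S,p_A(a)).
\]
Since $B^*$ is true, (\ref{eq:sub}) shows that $(A\{B/X\})^\#$ is $A^\#$ with $X^+$ interpreted by $B^\#$ and $X^-$ by some $S'$. Taking $p_A$ at this interpretation,
\begin{equation}\label{eq:p}
p_{A\{B/X\}}=A(p_B)\circ p_A .
\end{equation}
This follows by induction on $A$. For $A=X$ both sides are $p_B$, and at each connective $p$ and $A(-)$ are given by the same functorial action.

Let $M^\#=(\enc M_z)^z_{\rho_0}$. We must show that $p_A(M^\#(\gamma))=M(p\gamma)$ for every environment $\gamma$, where $p\gamma$ applies $p$ to each component. We use induction on $M$.

Composing Definitions~\ref{def:enc} and~\ref{def:back} shows that, with our convention, $(-)^\#$ sends each variable, introduction and elimination to itself, and doubles type abstractions and type arguments. For example, $(M\,N)^\#$ is $(\lambda x.(\lambda x.x)\,x)((\pi_1\pi_1M^\#)\,N^\#)$, which denotes $M^\#$ applied to $N^\#$. By the formulas above, $p$ commutes with every term former that does not substitute a type. The case of $\m{abort}$ is vacuous, since its argument would denote an element of the empty set $E^\circ$.

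Two cases remain. For $M[B]$ with $M:\forall X.A$, let $f=M^\#(\gamma)$. By (\ref{eq:p}), Theorem~\ref{thm:model}(2) and the induction hypothesis,
\[
p_{A\{B/X\}}(f_{B^\#,S'})=A(p_B)\big(p_{\forall X.A}(f)_{B^\#}\big)=p_{\forall X.A}(f)_B=M(p\gamma)_B .
\]
For $\pack BM$, let $a=M^\#(\gamma)$. For the same reasons,
\[
p_{\exists X.A}(B^\#,S',a)=(B^\#,p_A(a))=(B,A(p_B)(p_A(a)))=(B,M(p\gamma)).
\]
This completes the induction.\qed

\subsection{Proofs for \S~\ref{sec:limits} -- Extensionality}

\mypara{Proof of Lemma~\ref{lem:ext}}
Let $L:O$ have no free variable except a shared $h:A\lolli B$. It suffices to show that $L\{F/h\}$ and $L\{F'/h\}$ have the same outcome. We use induction on the length of the longest reduction from $L\{F/h\}$, and then on the number of occurrences of $h$ in $L$.

If $L$ has a redex, contract it and apply the induction hypothesis. If $L=\inj_iL'$, both outcomes are $i$. Otherwise $L=\mathcal E[h\,M]$, where $\mathcal E$ is a sequence of eliminations, whose hole is under no binder. The term $\mathcal E[F\,M]$ has the same instance at $F$ and fewer occurrences of $h$. So $L\{F/h\}$ has the outcome of $\mathcal E[F\,M]\{F'/h\}$. Since $M\{F'/h\}$ is closed, the hypothesis of the lemma shows that this is also the outcome of $\mathcal E[F'M]\{F'/h\}=L\{F'/h\}$.\qed

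\subsection{Proofs for \S~\ref{sec:all} -- All Session Types}\label{app:all}

\mypara{Equations}
The congruence $\doteq$ on processes contains reduction, by Theorem~\ref{thm:op}. It contains the $\eta$-expansions of forwarders, by Theorem~\ref{thm:model}(1). It also contains the commuting conversions, which move a cut under a prefix on another name. Indeed, a cut is translated by a substitution, and this commutes with introductions. It commutes with eliminations in either direction, because a variable examined by $\m{let}$, $\cs$ or $\m{abort}$ either denotes a constructed value or ranges over the empty set. Consequently, by induction on terms, the plain encoding sends substitution to cut and respects $\beta$, up to $\doteq$.

\mypara{Isomorphisms}
An \emph{isomorphism} $i:B\simeq B'$ is a process on $x{:}B^\perp,y{:}B'$ that has an inverse under cut, up to $\doteq$. We write $i\cdot P$ for its cut with $P$. It gives isomorphisms in the model between the bare translations of $B$ and $B'$, and between those of their duals.

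Let $A(i):A\{B/X\}\simeq A\{B'/X\}$ be the $\eta$-expanded forwarder at $A$, with $i$ or its inverse at the occurrences of $X$. By induction on $A$, it denotes the action of Theorem~\ref{thm:model}(2) on this pair of isomorphisms. Hence, at $x{:}\exists X.A$,
\begin{equation}\label{eq:inv}
x\an B.P\doteq x\an{B'}.(A(i)\cdot P).
\end{equation}
At the root $x$ this is the equation for packages, and at other roots it is the equation for instances. Taking $B'=B\otimes\one$ removes the outputs of negative types, because $A(i)$ itself sends only variables. This justifies the assumption made in \S~\ref{sec:all}.

Reading $R$ as $\bot$, we define $j_A:A\simeq A^\dagger$ and $j_A^c:A\simeq A^c$ by induction. The map $j^c_A$ is the dual of $j_{A^\perp}^{-1}$ followed by the unit isomorphism $C\simeq C\parr\bot$. For negative $A$, put $j_A=j_A^c$. For positive $A$, $j_A$ acts componentwise, using $j^c$ under $\bang$. Substituting a positive type $B$ preserves polarities, so induction on $A$ gives
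\begin{equation}\label{eq:j}
j_{A\{B/X\}}\doteq j_A\{B^\dagger/X\}\circ A(j_B).
\end{equation}

For a term $\Ga^c;(\D^\perp)^\dagger\vdash N:R$, define $\Ga\vdash\|N\|::\D$ as follows. Take $\pl N_z\{\bot/R\}$, cut it with $z\an{}$, and adapt each free name by $j$ or $j^c$. For a term $V$ of type $A^\dagger$ or $A^c$, define $\|V\|_x$ in the same way, but adapt its result channel to $x{:}A$ instead of closing it.

\begin{lemma}[Definability]\label{lem:def}
$\|P^\dagger\|\doteq P$.
\end{lemma}
\begin{proof}
Cancelling isomorphisms against their inverses gives
\[
\|N\{V/x\}\|\doteq(\nu x)(\|V\|_x\mid\|N\|),\qquad\|x\,V\|\doteq\|V\|_x,\qquad\|\lambda x.N\|_x\doteq\|N\|,
\]
and the analogue of the first equation for shared variables. The last two hold because application and abstraction at result type $\bot$ are the two directions of the unit isomorphism. It follows that $\|a\leftarrow P_y;N\|$ is the cut of $\|P^\dagger\|$ on $y$ with $\|N\|$ on $a$.

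We now use induction on $P$. The equations above settle forwarders and both cuts. A negative prefix is translated to an elimination whose plain encoding is that prefix. The cut with $j$ on its subject reduces to cuts on the components, and the other cuts commute under the prefix.

For a positive prefix, $j$ again acts componentwise. For example,
\[
\|x\,(a\otimes b)\|\doteq\snd xy.(\fw ay\mid\fw bx).
\]
The cuts with $\|P^\dagger\|$ and $\|Q^\dagger\|$ commute under this prefix and absorb the forwarders. The cases of $\one$, $\oplus$ and $\bang$ are the same, and so is that of requests, where $\|u\,a\|\doteq\snd uy.\fw ya$. For $x\an B.P$, this calculation and the induction hypothesis give
\[
x\an{B^\dagger}.\big((j_A\{B^\dagger/X\})^{-1}\cdot j_{A\{B/X\}}\cdot P\big).
\]
By (\ref{eq:j}) this equals $x\an{B^\dagger}.(A(j_B)\cdot P)$, and by (\ref{eq:inv}) it equals $x\an B.P$.\qed
\end{proof}

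\begin{lemma}[Answers]\label{lem:ans}
If $R;\cdot;r{:}\neg O^\dagger\vdash N:R$, then $N\{O/R,\kappa/r\}$ and $\|N\|$ have the same outcome.
\end{lemma}
\begin{proof}
Both outcomes are invariant under $\beta$, so let $N$ be normal. The type $R$ has neither introductions nor eliminations, so $N=r\,V$. By linearity $V$ has no free term variable, so $V=\inj_iV'$. Both outcomes are $i$.\qed
\end{proof}

\mypara{Proof of Theorem~\ref{thm:all}}
A process is recovered from its closure, up to $\doteq$, by a context that sends back its free variables and names. So we may assume that $\cdot;\cdot\vdash P,Q::x{:}B$.

For a closed $t:\forall R.\bang B^c\lolli O^c$, put $W_t=\|t[R]\,\bang u\,r\|$, so that $u{:}B\vdash W_t::r{:}O$. By Lemmas~\ref{lem:ans} and~\ref{lem:def}, the term $\all P\,t$ has the outcome of
\begin{equation}\label{eq:test}
\|t[R]\,\bang(\lambda x.P^\dagger)\,r\|\doteq(\nu u)(\bang u(x).P\mid W_t).
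\end{equation}
If $P\approx Q$, then $\all P\,t$ and $\all Q\,t$ have the same outcome, and hence the same denotation, for every closed $t$. Lemma~\ref{lem:ext} gives $\all P\cong\all Q$.

Conversely, let $\mathcal C$ be a closing context and put $W=\mathcal C[\snd uy.\fw yx]$, with $u{:}B$ fresh. The only root of the hole is $x$, and $|\snd uy.\fw yx|^x\doteq u$. So $\mathcal C[P]\doteq(\nu u)(\bang u(x).P\mid W)$. Take $t=\Lambda R.\lambda\bang u.\lambda r.W^\dagger$. Then $W_t\doteq W$ by Lemma~\ref{lem:def}, so by (\ref{eq:test}) the term $\all P\,t$ has the outcome of $\mathcal C[P]$. The same holds for $Q$. Thus $\all P\cong\all Q$ implies $P\approx Q$.\qed

\subsection{Proofs for \S~\ref{sec:mix} -- Mix}\label{app:mix}

We prove Theorem~\ref{thm:mix} by giving each change to the preceding definitions and proofs.

\mypara{Truth Values}
We use the three-element Sugihara chain, identified with the types $\zero<\one<\top$. Duality reverses it. The types $\zero$ and $\one$ have themselves as values, $\oplus$ and $\exists$ are maxima, and $\rho(\bang A)=\min(\one,\rho(A))$. The value of $A\otimes B$ is $\zero$ if either factor has value $\zero$, and is their maximum otherwise. \emph{True} and \emph{false} still mean $\top$ and $\zero$.

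Validity now says: if no type in $\Ga$ is false, then either some type in $\D$ is true or all types in $\D$ have value $\one$. Each rule, including Mix, preserves this.

\mypara{Processes as Terms}
Witnesses exist as before, with one new case. If the root is not true and no variable has a factor $\zero$, then all channels have value $\one$. The witness then eliminates $\pi_2x:\one$ for each linear $x$ and returns $\an{}$.

For $z$ in $P$, put $(P\mid Q)^z=\llet{\one=w}{P^z}$, and symmetrically. Here $w:\one$ is built from the variables of $Q$ in the same way, using the validity of its judgment. Put $|P\mid Q|^z=|P|^z$, which is typed once linearity is ignored. The process $\m{nil}$ has no root. In Appendix~\ref{app:op}, $P\mid Q$ inherits the case of the component containing the root. So Theorem~\ref{thm:op} and Corollary~\ref{cor:sound} hold.

\mypara{Terms as Processes}
Given $h:H$, the term $\varepsilon=\bang h\otimes\star$ has type $E$ in every linear context. Redefine
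\[
t_X=k_X\,\varepsilon,\qquad t_\zero=\varepsilon,\qquad t_\one=t_{\bang A}=\inj_2\varepsilon,\qquad t_{A\lolli B}=\lambda x.t_B .
\]
Then every $t_A$ is typable in every linear context. Put $c_A=\lambda(\bang h\otimes g).t_A$, and translate $\m{abort}\,M:C$ to $\llet{\bang h\otimes g=M^*}{t_C}$. The introductions of $\one$ and $\bang$ are wrapped in $\inj_1$. Their eliminations first analyse the sum, and treat the summand $E$ as in $\m{abort}$.

\mypara{Inversion and Full Abstraction}
The type $H$ has value $\one$, so $E$ is true. The component of $H^\flat$ for true $X$, at $X^+=\zero$, gives $(\zero\with\top)\oplus(X\lolli\zero)^\circ$, and $X\lolli\zero$ is false. So $E^\circ$ is void. The type $E\lolli X$ is false unless $X$ is true. Hence the quantifier components for both other values disappear, and every $A^*$ is true under $\rho_0$.

The proof of Lemma~\ref{lem:iso} now meets void summands $E^\circ$, and factors $\one$ attached to types $\one$ and $\bang T$. These factors can be dropped, since $\one\with\one\simeq\one$ and $\bang T\with\one\simeq\bang T$. In the model they are singletons, and the branches for $E$ are never taken. So the proofs of Lemmas~\ref{lem:refl} and~\ref{lem:round}, and of Theorems~\ref{thm:inv} and~\ref{thm:fa}, are unchanged. So is that of Theorem~\ref{thm:nogo}, since $O^\perp=\zero\with\zero$ is false.

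\mypara{All Types}
Add shared variables $m_0:R$ and $m_2:R\lolli R\lolli R$, and put $\m{nil}^\dagger=m_0$ and $(P\mid Q)^\dagger=m_2\,P^\dagger Q^\dagger$. In $\|-\|$, serve these variables by $z().\m{nil}$ and $z(a).z(b).z().(a\an{}\mid b\an{})$. The two new cases of Lemma~\ref{lem:def} then hold by reduction.

Tests $t$ take $\bang m_0$ and $\bang m_2$ as extra arguments. The term $\all P$ now instantiates $R$ by $O\oplus\top$ and uses the continuation $\inj_1\circ\kappa$. It supplies $m_0=\inj_2\star$. It supplies an $m_2$ that returns $\inj_1(\inj_i\star)$ for its first argument of the form $\inj_1(\inj_iy)$, and $\inj_2\star$ if there is none. Finally it maps the result to $O$, by the identity on the first summand and by $\inj_1\star$ on the second.

In Lemma~\ref{lem:ans}, a normal $N$ is now a tree of applications of $m_2$. By linearity exactly one leaf is $r\,(\inj_iV')$, and the others are $m_0$. Both outcomes are again $i$, and the proof of Theorem~\ref{thm:all} applies.\qed

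\end{document}
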